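\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp bounds in the unit theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taelman attached to a Drinfeld module a finite class module and a lattice of units. We bound both in terms of the genus $g$, in extensions of fixed degree $d$, and study the sharpness of the bounds. For a Drinfeld module of rank $n$ over $\mathbf{F}_q[t]$ with a non-torsion unit, the class module of a primitive totally real field has dimension at most $g-\frac{d-1}{n}\log_q g+O(1)$, and this is attained infinitely often for every $d\geq2$. If the characteristic divides $d$, the dimension is bounded for infinitely many totally real fields, and the limit points of its ratio to $g$ fill $[0,1]$. For $q=4,8,16,\dots$ we obtain infinitely many real quadratic fields with trivial Carlitz class module. In degrees prime to the characteristic we prove a weaker result.
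\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the totally real number fields of a fixed degree $d\geq 2$. By the Brauer--Siegel theorem their class number $h$, regulator $\mathrm{Reg}$ and discriminant $\Delta$ satisfy
\[
	\log h+\log \mathrm{Reg}\sim\log\sqrt{\Delta}.
\]
An effective form of the unit theorem should also say how this sum can be divided between its two terms. One extreme is understood. For fields without intermediate fields Remak \cite{Remak} proved that $\mathrm{Reg}\gg(\log\Delta)^{d-1}$ (see also \cite{Silverman}), and fields with very small units were constructed by Ankeny, Brauer and Chowla \cite{ABC}. The other extreme is the subject of Gauss's conjecture that infinitely many real quadratic fields have $h=1$.

Taelman \cite[Theorem 1]{Taelman10} proved a unit theorem for Drinfeld modules: the logarithms of the integral points form a lattice, and a certain class module is finite. This theorem and the class number formula \cite{Taelman12} have been extended to Anderson modules and motives \cite{Fang,ANT,CGL}. The formula determines only the product of the regulator and the characteristic polynomial of the class module. The closest results we know on the size of the class module itself are the finite presentation in the Carlitz case that follows from \cite{Shtuka}, and the growth formula in $\Z_p$-towers of Kataoka and Okumura \cite{KO}.

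In this note we make Taelman's theorem effective and study both extremes in extensions of fixed degree. The results are stated in the next section and proved in sections \ref{effective}--\ref{small}. Section \ref{Carlitz} treats the Carlitz module. We reach the extreme of small class modules only in degrees divisible by the characteristic. Section \ref{tame} contains what we can prove in the other degrees.

\section{Statement}\label{statement}

Let $k$ be a finite field with $q$ elements and characteristic $p$. Put $A=k[t]$, $F=k(t)$ and $F_\infty=k((t^{-1}))$. Dimensions, and degrees of divisors and ideals, are taken over $k$. Fix a finite extension $K$ of $F$, let $R$ be the integral closure of $A$ in $K$, and let $E$ be the Drinfeld module
\[
	\phi_t=t+a_1\tau+\cdots+a_n\tau^n,\qquad a_i\in R,\quad a_n\neq0,\quad n\geq1,
\]
where $\tau$ is the $q$-th power map. Write $\exp$ for its exponential function.

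For a finite extension $L$ of $K$ let $R_L$ be the integral closure of $A$ in $L$, and put $L_\infty=L\otimes_FF_\infty=\prod_{w\mid\infty}L_w$. The \emph{unit lattice} and the \emph{class module} are
\[
	U_L=\{x\in L_\infty:\exp x\in R_L\},\qquad
	H_L=\frac{E(L_\infty)}{E(R_L)+\exp L_\infty}.
\]
The latter is the cokernel that appears in \cite[Theorem 1]{Taelman10}. The elements of $\exp U_L$ are the \emph{units} of $L$. Let $X_L$ be the smooth projective curve with function field $L$ and put $g_L=\dim\rH^1(X_L,\cO)$. This is the genus if $k$ is the full field of constants.

Let $\deg_w$ be the extension to $L_w$ of the degree function on $F_\infty$, and for $x\in L_\infty$ put $\deg x=\max_w\deg_wx$. Define
\[
	\sigma_w=\min_{a_i\neq0}\frac{q^i-\deg_wa_i}{q^i-1},\qquad
	B_L=\{x\in L_\infty:\deg_wx<\sigma_w\text{ for all }w\}.
\]
The ball $B_L$ corresponds to the divisor $\cD_L=\sum_{w\mid\infty}(\lceil e_w\sigma_w\rceil-1)\,w$, where $e_w$ is the ramification index of $w$ over $F$.

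\begin{theorem}\label{identity}
There are an $A$-basis $u_1,\dots,u_{[L:F]}$ of $U_L$ and integers $\kappa_1\leq\dots\leq\kappa_{[L:F]}$ such that the $t^{-\kappa_i}u_i$ form a $k[[t^{-1}]]$-basis of $B_L$. With $\varrho_L=\sum_i\max(\kappa_i-1,0)$ we have
\[
	\dim H_L+\varrho_L=\dim\rH^1(X_L,\cO(\cD_L)).
\]
\end{theorem}

The $\kappa_i$ are the successive minima of $U_L$, and $\varrho_L$ plays the part of $\log\mathrm{Reg}$. Theorem \ref{identity} bounds $H_L$ and a basis of $U_L$ explicitly. It is a mild sharpening of the Euler characteristic computation in \cite[Theorem 2]{Taelman10}. Our main results are the next two theorems.

From now on $L/K$ has fixed degree $d\geq2$. Unless stated otherwise, implied constants depend only on $E$, $K$ and $d$. The positive and negative parts of $\cD_L$ have bounded degree, so
\begin{equation}\label{BS}
	\dim H_L+\varrho_L=g_L+O(1).
\end{equation}
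We call $L/K$ \emph{split} if it is separable and every infinite place of $K$ splits completely in $L$. For $K=F$ these are the totally real fields. We call $L/K$ \emph{primitive} if it has no intermediate fields other than $K$ and $L$.

Let $r$ be the rank of the $A$-module $\exp U_K$. It equals $[K:F]$ minus the rank of the kernel of $\exp$ on $K_\infty$. Let $r^*_L$ be the minimum, over all fields $K\subset L'\subsetneq L$, of the rank of $\exp U_L/(L'\cap\exp U_L)$. If $L/K$ is split, then $\exp U_L$ has rank $dr$ and meets $K$ in $\exp U_K$. So $r_L^*=(d-1)r$ for split primitive extensions.

\begin{theorem}\label{upper}
For every extension $L/K$ of degree $d$,
\[
	\dim H_L\leq g_L-\frac{r^*_L}{n}\log_q(g_L+1)+O(1).
\]
If $K=F$ and $r=1$, then for every $d\geq2$ there are split primitive extensions of degree $d$ and arbitrarily large genus with
\[
	\dim H_L=g_L-\frac{d-1}{n}\log_qg_L+O(1).
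\]
\end{theorem}

\begin{theorem}\label{range}
Assume that $K/F$ is separable, that $r>0$, and that $p$ divides $d$.
\begin{enumerate}
\item There are split extensions $L/K$ of degree $d$ and arbitrarily large genus with $\dim H_L=O(1)$, and hence with $\varrho_L=g_L+O(1)$.
\item For every $\theta\in[0,1]$ there is a sequence of split extensions of degree $d$ with $g_L\to\infty$ and $(\dim H_L)/g_L\to\theta$.
\end{enumerate}
\end{theorem}

The hypothesis $r>0$ is necessary. If $r=0$ then the kernel of $\exp$ is co-compact in $K_\infty$. For split extensions this gives $\varrho_L=O(1)$ and $\dim H_L=g_L+O(1)$.

\section{Proof of the effective unit theorem}\label{effective}

The radius in the first lemma is that of the Drinfeld logarithm, see \cite{EP}. For the Carlitz module the lemma is in \cite{Shtuka}.

\begin{lemma}\label{ball}
The exponential maps $B_L$ isometrically onto itself.
\end{lemma}

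\begin{proof}
Write $\exp X=\sum c_jX^{q^j}$ with $c_0=1$. The functional equation gives $(t^{q^j}-t)c_j=\sum_{i\geq1}a_ic_{j-i}^{q^i}$. Since $\deg_wa_i\leq q^i-(q^i-1)\sigma_w$, induction shows that $\deg_wc_j\leq-(q^j-1)\sigma_w$. So if $x\neq0$ and $\deg_wx<\sigma_w$, all terms $c_jx^{q^j}$ with $j\geq1$ have smaller degree than $x$. Finally, an isometry of a compact space into itself is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
By Lemma \ref{ball} we have $U_L\cap B_L\cong R_L\cap B_L$, which is finite. So $U_L$ is discrete. The lemma also gives $\exp^{-1}(R_L+B_L)=U_L+B_L$, whence an exact sequence of $k$-vector spaces
\begin{equation}\label{ses}
	0\longrightarrow\frac{L_\infty}{U_L+B_L}\overset{\exp}{\longrightarrow}\frac{L_\infty}{R_L+B_L}\longrightarrow H_L\longrightarrow0.
\end{equation}
The middle term is $\rH^1(X_L,\cO(\cD_L))$. In particular $U_L$ is co-compact, and the pair $(U_L,B_L)$ defines a vector bundle on $\mathbf{P}^1$. A decomposition into line bundles gives the $u_i$ and $\kappa_i$. Since $F_\infty/(A+t^{-\kappa}k[[t^{-1}]])$ has dimension $\max(\kappa-1,0)$, the first term of (\ref{ses}) has dimension $\varrho_L$.
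\end{proof}

We need two more lemmas, on the size of units at infinite and at finite places.

\begin{lemma}\label{growth}
\begin{enumerate}
\item If $\kappa\geq0$ and $x\in t^\kappa B_L$, then $\deg\exp x\leq O(q^{n\kappa})$.
\item If $h\geq1$ and $\deg\exp x\leq h$, then $x\in\ker(\exp)+t^\kappa B_L$ for some $\kappa\leq\frac1n\log_qh+O(1)$. Here the constant may depend on the $K_\infty$-algebra $L_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\exp x\in\phi_t^\kappa(B_L)$, and $\deg\phi_t(z)\leq q^n\max(\deg z,0)+O(1)$ for all $z$.

For (2) we work in one $L_w$. Put $\alpha=(\deg_wa_n)/(q^n-1)$. Choose $C\geq1-\alpha$ such that $\deg_wz>C$ implies $\deg_w\phi_t(z)+\alpha=q^n(\deg_wz+\alpha)$. Let $j\geq0$ be minimal with $\deg_w\exp(t^{-j}x)\leq C$. If $j>0$ then $h+\alpha\geq q^{n(j-1)}$. The elements of degree at most $C$ lie in finitely many classes modulo the ball of Lemma \ref{ball}. So $t^{-j}x$ lies within bounded distance of $\ker(\exp)$.
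\end{proof}

\begin{remark}\label{heights}
Let $h\geq1$ be minimal such that the units of $L$ are generated by elements of degree at most $h$. If $L_\infty$ runs over finitely many isomorphism classes, then Lemma \ref{growth} shows that $\log_qh=n\max_i\max(\kappa_i,0)+O(1)$. So the fundamental units of the fields in Theorem \ref{range}(1) cannot all have degree less than exponential in $g_L$.
\end{remark}

\begin{lemma}\label{local}
Let $v$ be a prime of $R$ above the prime $P$ of $A$, with $\ord_vP=1$. Let $z\in R$ be non-zero, put $j=\ord_vz$, and assume $(q-1)j\geq2$. Then
\[
	\ord_v\phi_a(z)=\ord_Pa+j
\]
for all non-zero $a\in A$. If moreover $R/v=A/P$, then the $\phi_a(z)$ represent all classes of $v^j/v^M$, for every $M\geq j$.
\end{lemma}

\begin{proof}
The element $\phi_a(z)-az\in z^qR$ has order at least $j+2$. This proves the formula when $\ord_Pa\leq1$, and the general case follows by composition. So $a\mapsto\phi_a(z)$ induces an injection $A/P^{M-j}\to v^j/v^M$. If $R/v=A/P$, both sets have the same cardinality.
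\end{proof}

Note that a non-torsion unit of $K$ has non-torsion multiples in every non-zero ideal $\fa$ of $R$, because $E(R/\fa)$ is finite.

\section{Large class modules}\label{large}

The first half of Theorem \ref{upper} follows by the method of Remak and Silverman \cite{Remak,Silverman}.

\begin{proof}[Proof of the inequality in Theorem \ref{upper}]
Put $m=[L:F]$. Suppose that $L$ is generated over $K$ by at most $m$ elements of $R_L$ of degree at most $h$, where $h\geq1$. We claim that $g_L=O(h)$. The monomials in these elements with exponents less than $d$, multiplied by a fixed $A$-basis of $R$, span $L$ over $F$. So $R_L$ contains an $F$-basis of $L$ whose elements have degree at most an integer $h'=O(h)$. For large $M$ the space $\{z\in R_L:\deg z\leq M\}$ therefore has dimension at least $m(M-h'+1)$. By Riemann--Roch its dimension is at most $mM+m-g_L$. Thus $g_L\leq mh'$.

We may assume that $g_L$ is large. By the claim and Lemma \ref{growth}(1), there is an integer $\kappa=\frac1n\log_qg_L-O(1)$, with $\kappa\geq0$, such that the units $\exp u_i$ with $\kappa_i\leq\kappa$ generate over $K$ a proper subfield of $L$. So at least $r_L^*$ of the $\kappa_i$ exceed $\kappa$, and $\varrho_L\geq r_L^*\kappa$. Now use (\ref{BS}).
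\end{proof}

In the rest of this section $K=F$ and $r=1$, so that $\exp$ is injective on $F_\infty$. Write $B_F=\{x:\deg x\leq b\}$ with $b\in\Z$. For split $L$ we have $L_\infty=F_\infty^d$ and $B_L=B_F^d$. Let $\be_1,\dots,\be_d$ be the standard basis of $F_\infty^d$.

\begin{lemma}\label{criterion}
Let $\varepsilon$ be a unit of $F$ of sufficiently large degree. If $L$ is split and $R_L$ meets $\varepsilon\be_i+B_L$ for $i=1,\dots,d-1$, then
\[
	\varrho_L\leq\frac{d-1}{n}\log_q\deg\varepsilon+O(1).
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\exp y$. By Lemma \ref{growth} we have $\deg y=\frac1n\log_q\deg\varepsilon+O(1)$. By Lemma \ref{ball} the lattice $U_L$ contains an element of $y\be_i+B_L$ for each $i<d$. It also contains $(y_0,\dots,y_0)$, where $y_0$ generates $U_F$. These $d$ vectors are linearly independent when $\deg y$ is large. So $\kappa_1\leq O(1)$ and $\kappa_d\leq\deg y+O(1)$.
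\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{upper}]
By (\ref{BS}) and the inequality just proved, it suffices to find units $\varepsilon$ of arbitrarily large degree, and primitive fields $L$ as in Lemma \ref{criterion} with $g_L\gg\deg\varepsilon$.

\emph{The case $d=2$.} Let $\varepsilon$ be any unit of large degree. For $\gamma\in A$ with $\deg\gamma\leq\deg\varepsilon+b$, the Newton polygon shows that $X^2-\varepsilon X+\gamma$ has a root $z_\gamma\in B_F$. The other root is $\varepsilon-z_\gamma$. So if $F(z_\gamma)\neq F$, this field satisfies the hypothesis of Lemma \ref{criterion}.

Distinct $\gamma$ give distinct $z_\gamma$. If $F(z_\gamma)=F(z_{\gamma'})$, then $(z_\gamma-z_{\gamma'})^2$ is an element of $A$ of degree at most $2b$. So each field, including $F$, arises from $O(1)$ values of $\gamma$, and we obtain $\gg q^{\deg\varepsilon}$ quadratic fields. A split quadratic field of genus at most $g$ has an equation $Y^2+f_1Y=f_2$ with $f_i\in A$ of degree at most $i(g+1)$. There are at most $q^{3g+5}$ such equations, so one of our fields has $g_L\gg\deg\varepsilon$.

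\emph{The case $d\geq3$.} We use a variant of the polynomials of \cite{ABC}. Fix distinct primes $P,Q_1,Q_2$ of $A$ and put
\[
	\beta_i=Q_2^{\,i-1},\qquad f(X)=\prod_{i=1}^d(X-\beta_i),\qquad\Delta=\prod_{i=1}^df'(\beta_i).
\]
Fix a non-torsion unit $\varepsilon_0$ divisible by $(PQ_1Q_2\Delta)^2$, put $\gamma=Q_2\varepsilon_0/Q_1$, and fix a positive power $\lambda$ of $P$ with $\deg(\gamma/\lambda)\leq b$. Call $a\in A$ \emph{admissible} if it is divisible by $\lambda^{d-1}$ and prime to $Q_1Q_2$. For admissible $a$ of large degree put
\[
	\varepsilon=\phi_a(\varepsilon_0),\qquad Y=\frac{\gamma}{\lambda\varepsilon},\qquad L=F(x)\ \text{ with }f(x)=Y.
\]
Note that $\deg\varepsilon$ tends to infinity with $\deg a$. Lemma \ref{local} gives
\[
	\ord_{Q_1}Y=-1,\qquad\ord_{Q_2}Y=1,\qquad\ord_PY\leq-d\ord_P\lambda.
\]

The first equality shows that $f-Y$ is irreducible. Modulo $Q_2$ we have $f-Y\equiv X^{d-1}(X-1)$, and the constant term of $f-Y$ has order $1$ at $Q_2$. So over the completion at $Q_2$ it is the product of a linear factor and an Eisenstein polynomial. Its Galois group is therefore doubly transitive, and $L$ is primitive. Since $Y$ is small at infinity, $f-Y$ has $d$ roots $x_j\in F_\infty$ with $\deg(x_j-\beta_j)<0$. So $L$ is split.

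We next show that the elements
\[
	z_i=\frac{\gamma}{\lambda f'(\beta_i)(x-\beta_i)}
\]
lie in $R_L$. Let $w$ be a finite place of $L$. If $w\mid P$, then $\ord_w(x-\beta_i)=\frac1d\ord_wY\leq-\ord_w\lambda$, and $z_i$ is integral because $f'(\beta_i)$ divides $\gamma$. Suppose that $w\nmid P$. If $\ord_w(x-\beta_i)\leq\ord_wf'(\beta_i)$, then $z_i$ is integral because $f'(\beta_i)^2$ divides $\gamma$. Otherwise $\ord_w(x-\beta_j)=\ord_w(\beta_i-\beta_j)$ for all $j\neq i$. Then $f'(\beta_i)(x-\beta_i)$ has the same order as $f(x)=Y$, and $\ord_wz_i=\ord_w\varepsilon\geq0$.

For $j\neq i$ the $j$-th coordinate of $z_i$ in $F_\infty^d$ has degree at most $\deg(\gamma/\lambda)\leq b$. Since $\sum_j(x_j-\beta_i)^{-1}=f'(\beta_i)/Y$, the trace of $z_i$ is $\varepsilon$. Hence $z_i\in\varepsilon\be_i+B_L$.

It remains to bound the genus from below. Put $a_0=\lambda^{d-1}Q_1Q_2$ and $\eta=\phi_{a_0}(\varepsilon_0)$. Then $a+a_0$ is admissible too, and it yields the unit $\varepsilon+\eta$. The quotient $\varepsilon/\eta$ has order $-1$ at $Q_1$, so it is not a $p$-th power. By the Mason--Stothers theorem \cite{Mason}, and because $\eta$ is fixed, the distinct primes dividing $\varepsilon(\varepsilon+\eta)$ have total degree at least $\deg\varepsilon-O(1)$. Replacing $a$ by $a+a_0$ if necessary, we may assume that those dividing $\varepsilon$ have total degree at least $\frac12\deg\varepsilon-O(1)$.

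The primes of multiplicity at least $3$ in $\varepsilon$ contribute at most $\frac13\deg\varepsilon$. So the primes at which $Y$ has a pole of order $1$ or $2$ have total degree at least $\frac16\deg\varepsilon-O(1)$. They ramify in $L$, because $d\geq3$. The Hurwitz formula now gives $g_L\gg\deg\varepsilon$.
\end{proof}

\section{Small class modules}\label{small}

For a non-zero ideal $\fa$ of $R$ put
\[
	H(\fa)=E(K_\infty)/(\fa+\exp K_\infty).
\]
These are the class modules with modulus of Kataoka and Okumura \cite{KO}, who express the Galois coinvariants of $H_L$ through them. For Artin--Schreier extensions we use them to estimate all of $H_L$.

\begin{lemma}\label{AS}
Let $L=K(y)$ have degree $p$, with $y^p-y\in K$. Suppose that $R_L=\bigoplus_{i=0}^{p-1}\fa_iy^i$ for ideals $\fa_i$ of $R$, and that the non-zero $\nu\in A$ kills every $H(\fa_i)$. Then
\[
	0\leq\sum_{i=0}^{p-1}\dim H(\fa_i)-\dim H_L\leq p^2[K:F]\deg\nu.
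\]
\end{lemma}

\begin{proof}
Put $V_i=\bigoplus_{j\leq i}K_\infty y^j$. Since $y^q\in y+K$, the closed subspace $V_i$ of $L_\infty$ is stable under $\tau$, and $\tau$ induces the $q$-th power map on $V_i/V_{i-1}\cong K_\infty$. So $\exp$ and $\phi_t$ preserve $V_i$ and induce $\exp$ and $\phi_t$ on the quotient. Let $H_i$ be the cokernel of $\exp\colon V_i\to V_i/(R_L\cap V_i)$. Then $H_{-1}=0$ and $H_{p-1}=H_L$, and the snake lemma gives exact sequences of $A$-modules
\[
	\exp^{-1}(\fa_i)\longrightarrow H_{i-1}\longrightarrow H_i\longrightarrow H(\fa_i)\longrightarrow0.
\]
By induction $\nu^i$ kills $H_{i-1}$. The module $\exp^{-1}(\fa_i)\subset U_K$ is generated by $[K:F]$ elements, so its image has dimension at most $i[K:F]\deg\nu$.
\end{proof}

We also need moduli with a small exponent. The following averaging argument is in the spirit of the construction of integers $N$ for which $(\Z/N\Z)^\times$ has small exponent \cite{APR}. It uses no information on the Galois groups of torsion fields.

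\begin{lemma}\label{smooth}
Let $v$ be a prime of $R$. There is a sequence of squarefree ideals $\ff$ prime to $v$, and of non-zero $\nu\in A$ killing $E(R/\ff)$, such that $\deg\ff\to\infty$ and $\deg\nu=o(\deg\ff)$.
\end{lemma}

\begin{proof}
Fix $s\geq1$. Let $a\in A$ be a product of $s$ primes, of degrees $1,\dots,s$, and put $N=n\deg a=ns(s+1)/2$. Let $S$ be the complement in $\Spec R$ of $v$ and the primes dividing $aa_n$. The torsion scheme $E[a]$ is finite \'etale of degree $q^N$ over $S$. Sorting its points by their exact order, we write it as a disjoint union of $2^s$ non-empty curves.

Let $m$ tend to infinity through the integers for which all geometric components of $E[a]$ are defined over $\mathbf{F}_{q^m}$. By Weil's bound, $E[a]$ has at least $(2^s+o(1))q^m$ points over $\mathbf{F}_{q^m}$. Only $o(q^m)$ of them lie above primes of degree less than $m$. So for large $m$
\[
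	\sum_{\fp\in S,\ \deg\fp=m}m\cdot\#E(R/\fp)[a]\geq2^{s-1}q^m.
\]
Hence there is a $j\in\{0,\dots,N\}$ such that the product $\ff$ of the $\fp$ in this sum with $\#E(R/\fp)[a]=q^j$ satisfies
\[
	\deg\ff\geq\frac{2^{s-1}q^{m-j}}{N+1}.
\]
For $\fp\mid\ff$ the module $aE(R/\fp)$ has dimension $m-j$, so it is killed by a polynomial of degree $m-j$. Every such polynomial divides $\prod_{i=1}^{m-j}(t^{q^i}-t)$. Thus $E(R/\ff)$ is killed by a non-zero $\nu$ of degree at most $\deg a+2q^{m-j}$, and
\[
	\frac{\deg\nu}{\deg\ff}\leq\frac{4(N+1)}{2^s}+o(1)\qquad(m\to\infty).
\]
The first term tends to zero as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By weak approximation $K$ has a split extension of degree $d/p$. After replacing $K$ by it, we may assume that $d=p$.

Since $K/F$ is separable, some prime $P$ of $A$ splits completely in $K$. Fix $v\mid P$ and a non-zero unit $z$ of $K$ with $j=\ord_vz\geq2$. By Lemma \ref{local} we have $v^j\subset v^M+\exp K_\infty$ for all $M\geq0$. Therefore
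\begin{equation}\label{stable}
	H(v^M)\text{ is a quotient of the finite module }H(v^j),\text{ for all }M\geq0.
\end{equation}
Fix a non-zero $\nu_0\in A$ that kills $H(v^j)$.

Let $\ff$ be a squarefree ideal prime to $v$, and let $\nu\neq0$ kill $E(R/\ff)$. The exact sequence
\[
	E(R/\ff)\cong v^M/\ff v^M\longrightarrow H(\ff v^M)\longrightarrow H(v^M)\longrightarrow0
\]
shows that $H(\ff v^M)$ is killed by $\nu\nu_0$ and has dimension at most $\deg\ff+O(1)$. On the other hand $H(\ff v^M)$ surjects onto $H(\ff)$. That module contains the cokernel of $U_K\to E(R/\ff)$, of dimension at least $\deg\ff-[K:F]\deg\nu$. So, uniformly in $M$,
\begin{equation}\label{ray}
	\dim H(\ff v^M)=\deg\ff+O(1+\deg\nu).
\end{equation}

Let $Z$ be the sum of the infinite places of $K$. Choose $M_0\geq1$ such that $\rH^1(X_K,\cO((M-1)v-Z))=0$ for all $M\geq M_0$, and let $M\geq M_0$ be prime to $p$. Then there is an $f\in K$ that vanishes at the infinite places and has polar divisor exactly $\ff v^M$. Put $L=K(y)$ with $y^p-y=f$. This extension has degree $p$, and it is split by Hensel's lemma. The Hurwitz formula gives
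\[
	g_L=(p-1)\bigl(\deg\ff+\tfrac12M\deg v\bigr)+O(1).
\]
Away from the poles of $f$ the elements $1,y,\dots,y^{p-1}$ form an integral basis. The poles are totally ramified, and there the orders of these elements are distinct modulo $p$. Hence
\[
	R_L=R\oplus\bigoplus_{i=1}^{p-1}\ff\,v^{\lceil iM/p\rceil}y^i.
\]
By Lemma \ref{AS} and (\ref{ray}),
\[
	\dim H_L=(p-1)\deg\ff+O(1+\deg\nu).
\]

Taking $\ff=R$, $\nu=1$ and $M\to\infty$ proves (1), and also (2) for $\theta=0$. For $\theta>0$ take $\ff$ and $\nu$ from Lemma \ref{smooth}, and choose $M$ with $\frac12M\deg v=(\theta^{-1}-1)\deg\ff+O(1)$.
\end{proof}

\begin{remark}
If ramification at infinity is allowed, the bound $\varrho_L\leq g_L+O(1)$ is sharp for every $E$ and $K$, with no hypothesis. Take $y^p-y=f$, where $f\in R$ has a pole of large order prime to $p$ at some infinite place. Then $g_L$ is large and $R_L=R[y]$, so Lemma \ref{AS} gives $\dim H_L\leq p\dim H_K$.
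\end{remark}

\section{The case of the Carlitz module}\label{Carlitz}

Let now $K=F$ and $\phi_t=t+\tau$. Then $\sigma_w=q/(q-1)$, so $\cD_L$ is effective and Theorem \ref{identity} gives $\dim H_L+\varrho_L\leq g_L$. Assume that $q>2$. The element $1\in B_F$ is a unit, and so is $t=\phi_{t-1}(1)$. By Lemma \ref{local} the latter is not torsion, so $r=1$.

Here the bounded class modules of Theorem \ref{range} can be made to vanish. This is reminiscent of Iwasawa's theorem on $p$-extensions ramified at a single prime \cite{Iwasawa}, but it concerns the whole class module.

\begin{proposition}\label{Gauss}
Let $q>2$, let $M\geq1$ be prime to $p$, and let $L=F(y)$ with $y^p-y=t^{-M}$. Then $L$ is split, it has genus $(p-1)(M-1)/2$, and $H_L=0$.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{range} we can take $v=(t)$ and $z=t$, since Lemma \ref{local} allows $j=1$ when $q>2$. We have $H(v)=0$ because $tA+B_F=F_\infty$. Now apply (\ref{stable}) and Lemma \ref{AS}.
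\end{proof}

Extensions of prime degree are primitive, so Theorems \ref{upper} and \ref{range} and Proposition \ref{Gauss} combine as follows.

\begin{corollary}
Let $q>2$. For the Carlitz module and the split extensions $L/F$ of degree $p$,
\[
	0\leq\dim H_L\leq g_L-(p-1)\log_q(g_L+1)+O(1).
\]
The lower bound is attained infinitely often, and so is the upper bound up to $O(1)$. The limit points of $(\dim H_L)/g_L$ fill $[0,1]$.
\end{corollary}

For $q=4,8,16,\dots$ these are the real quadratic fields, so the Carlitz analogue of Gauss's conjecture holds for these $q$. The quantity $h$ of Remark \ref{heights} then satisfies $g_L\ll h\ll q^{g_L}$, and both orders of magnitude occur infinitely often.

\section{Degrees prime to the characteristic}\label{tame}

We expect that the condition on the degree in Theorem \ref{range}(1) is superfluous.

\begin{conjecture}\label{conjecture}
Theorem \ref{range}(1) holds for every $d\geq2$.
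\end{conjecture}

We have not proved this for any $d$ prime to $p$, where the filtration of Lemma \ref{AS} is not available. We give two partial results. The first replaces the logarithmic lower bound on $\varrho_L$ from Theorem \ref{upper} by a power of $g_L$, for infinitely many fields.

\begin{theorem}\label{sqrt}
Let $K=F$ and $r=1$, and let $d\geq2$ be prime to $p$. There are fields $L=F(\sqrt[d]{D})$ of arbitrarily large genus, with $D\in A$ monic, squarefree and of degree divisible by $d$, such that $\varrho_L\gg\sqrt{g_L}$.
\end{theorem}

These fields are unramified at infinity. They are split if $d$ divides $q-1$, in particular if $d=2$. By Remark \ref{heights} their units cannot be generated by elements of degree less than $q^{c\sqrt{g_L}}$, for some $c>0$.

The proof is a degree count of the kind used in Chevalley's theorem. Every function $k^I\to k$, with $I$ finite, is given by a unique \emph{reduced} polynomial, one of degree less than $q$ in each variable. Reduction by the relations $x^q=x$ never raises an exponent. We will exhibit a function of the coefficients of $D$ whose reduced degree is large, and show that this degree is $O(\max_L\varrho_L^2)$.

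\begin{proof}
As before, $B_F=\{x:\deg x\leq b\}$. Let $\varepsilon$ be a unit of $F$ of large degree $s_0$, and put $\ell=ns_0$.

\emph{The family.} Define integers $0<i_l<d$ and $0\leq h_l<q$ by $i_0=1$ and
\[
	qi_l=dh_l+i_{l+1}.
\]
Among any $d$ consecutive $h_l$ at least one is non-zero. Let $I$ be the set of $l$ with $0\leq l<\ell$ and $h_l\neq0$. Put $\alpha_l=\deg a_n$ if $n\mid l+1$, and $\alpha_l=0$ otherwise. For a constant $\gamma>0$ to be chosen, put
\[
	T_l=ds_0+\gamma\cdot\#\{l'\in I:l'<l\}.
\]
Define $s_1,\dots,s_\ell$ recursively by
\[
	s_{l+1}=qs_l-h_le_l+\alpha_l.
\]
Here $e_l=0$ for $l\notin I$, and for $l\in I$ we choose $e_l\in p\Z$ such that $|s_{l+1}-i_{l+1}T_{l+1}/d|\leq pq$.

For $l\notin I$ we have $i_{l+1}T_{l+1}=qi_lT_l$. Since the gaps in $I$ are bounded, it follows that $s_l=i_lT_l/d+O(1)$ for all $l$. Hence
\[
	e_l=T_l-\frac{\gamma\,i_{l+1}}{dh_l}+O(1)\qquad(l\in I),
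\]
with constants independent of $\gamma$. So each $e_l$ with $l\in I$ exceeds the previous one by at least $\gamma/d-O(1)$. Fix $\gamma$ so large that these $e_l$ are strictly increasing. We now have
\[
	s_0-O(1)\leq s_l=O(s_0),\qquad ds_0-O(1)\leq e_l=O(s_0)\quad(l\in I).
\]
Let $m$ be the least multiple of $p$ that exceeds all $s_l$ and $e_l$. For $x=(x_l)\in k^I$ put
\[
	D=t^{dm}+\sum_{l\in I}x_lt^{dm-e_l}+t,\qquad L=F(y)\ \text{ with }y^d=D.
\]
The derivative of $D$ is $1$, so $D$ is squarefree. Thus $R_L=A[y]$ and $g_L=(d-1)(dm-2)/2\asymp s_0$.

\emph{A linear operator.} Let $\delta\in F_\infty$ be the monic $d$-th root of $D$. The powers $(y/\delta)^i$ with $0\leq i<d$ form an integral basis at infinity. Put $[s,i]=t^{s-im}y^i$ for $s\in\Z$ and $0\leq i<d$. Then $B_L$ is the closed span of the $[s,i]$ with $s\leq b$, and $R_L$ is the span of those with $s\geq im$. Let $W$ be the span of the remaining ones, and let $\pi\colon L_\infty\to W$ be the projection with kernel $R_L+B_L$. We use the basis $[s,i]$ to identify the spaces $W$ for different $x$. If $qi=dh+i'$ with $0\leq i'<d$, then
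\begin{equation}\label{frob}
	\tau[s,i]=\Bigl(1+\sum_{l\in I}x_lt^{-e_l}+t^{1-dm}\Bigr)^h\,[qs,i'].
\end{equation}
So the matrix entries of the endomorphism $\Phi=\pi\circ\phi_t$ of $W$ are polynomials in $x$ of degree at most $nq$.

The space $R_L+\exp L_\infty$ contains $\ker\pi$ and is stable under $\phi_t$. So its intersection $W_x$ with $W$ is stable under $\Phi$. By (\ref{ses}) we have $\dim W_x=\varrho_L$. The element $\be=\frac1d\sum_{i<d}(y/\delta)^i$ is idempotent, so $\varepsilon\be\in\exp L_\infty$ and $\xi=\pi(\varepsilon\be)$ lies in $W_x$. For large $s_0$ we have $dm-1>e_l\geq s_0-b$ for all $l\in I$, and therefore
\[
	\xi=\frac1d\sum_{i<d}\pi(\varepsilon\cdot[0,i]).
\]
This does not depend on $x$. Let $\psi_j(x)$ be the coefficient of $[s_\ell,i_\ell]$ in $\Phi^j\xi$. It is a polynomial function of degree at most $nqj$.

\emph{A function of large degree.} We claim that the monomial $\prod_{l\in I}x_l^{h_l}$ occurs in the reduced polynomial of $\psi_{s_0}$. Expand $\Phi^{s_0}\xi$ completely, remembering that $\tau$ is additive and fixes the $x_l$. A term of the expansion is given by the choice of
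\begin{enumerate}
\item[(a)] a basis vector occurring in $\xi$, and at each of the $s_0$ steps a monomial $ct^u\tau^i$ of $\phi_t$;
\item[(b)] at each application of $\tau$, one summand from each of the $h$ factors in (\ref{frob}).
\end{enumerate}
The terms that lie outside $W$ at the end of some step are discarded.

Consider a term that ends at $[s_\ell,i_\ell]$ and whose monomial in $x$ reduces to $\prod x_l^{h_l}$. It applies $\tau$ at most $\ell$ times. Number these applications consecutively, so that the last has number $\ell-1$. Since $q$ is invertible modulo $d$, application $l$ starts from the index $i_l$ and involves $h_l$ factors. So there are at most $\sum_{l\in I}h_l$ factors in all. It follows that each factor contributes a variable, and that $x_l$ is chosen exactly $h_l$ times.

Choosing $x_{l'}t^{-e_{l'}}$ instead of $1$ in application $l$ lowers the final value of $s$ by $e_{l'}q^{\ell-1-l}$. So this final value is $\Sigma_1-\Sigma_2$, where $\Sigma_1$ depends only on the choices (a) and $\Sigma_2$ is the total lowering. Since $s_0$ is large, $\Sigma_1$ is maximal precisely when we start from $s=s_0$ and take the leading monomial of $a_n\tau^n$ at every step. Since the $e_l$ with $l\in I$ are strictly increasing, the rearrangement inequality shows that $\Sigma_2$ is minimal precisely when all factors of application $l$ contribute $x_l$.

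By the definition of the $s_l$, these extremal choices give $\Sigma_1-\Sigma_2=s_\ell$. So they are the only possible ones, and the term starts from $[s_0,1]$. It is never discarded, as $b<s_l<m$ for all $l$, and its coefficient is non-zero. This proves the claim. In particular $\psi_{s_0}$ has reduced degree at least $\#I\geq\lfloor\ell/d\rfloor$.

\emph{Conclusion.} Let $\mu$ be the maximum of $\varrho_L$ over all $x\in k^I$. By the Cayley--Hamilton theorem on $W_x$, each sequence $(\psi_j(x))_{j\geq0}$ satisfies a monic linear recurrence of order $\mu$. The difference of two such sequences satisfies one of order $2\mu$, so they coincide if their first $2\mu$ terms do. Hence $\psi_{s_0}$ is a function of $\psi_0,\dots,\psi_{2\mu-1}$, and so a polynomial in them of degree less than $q$ in each. Comparing degrees, we find
\[
	\lfloor ns_0/d\rfloor\leq q\sum_{j<2\mu}nqj\leq2nq^2\mu^2.
\]
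Thus $\mu\gg\sqrt{s_0}\gg\sqrt{g_L}$.
\end{proof}

The second result gives trivial class modules in any degree, provided that $q$ is large compared to the genus. Its proof specializes the deformation $t+z\tau$ of Angl\`es and Tavares Ribeiro \cite{AT}.

\begin{proposition}
Let $E$ be the Carlitz module, let $L$ be a finite extension of $F$, and put $g=g_L$. For $c\in k^\times$ let $L^{(c)}$ be the field $L$, made into an extension of $F$ by $t\mapsto ct$. Then $H_{L^{(c)}}=0$ for all but at most $g(g+1)/2$ values of $c$.
\end{proposition}

\begin{proof}
Let $\cO_\infty=\{x\in L_\infty:\deg x\leq0\}$. The space $V=L_\infty/(R_L+\cO_\infty)$ has dimension $g$. If $t^j\cO_\infty$ and $t^{j+1}\cO_\infty$ have the same image in $V$ for some $j\geq0$, then $R_L+t^j\cO_\infty$ is stable under $t$ and so equals $L_\infty$. Hence $V$ has a basis $t^{j_1}b_1,\dots,t^{j_g}b_g$ with $b_i\in\cO_\infty$ and $0\leq j_i\leq i$.

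The determinant of the classes of $(t+z\tau)^{j_i}b_i$ in $V$ is a polynomial in $z\in k$ of degree at most $g(g+1)/2$, and it does not vanish at $z=0$. If it does not vanish at $z=c^{-1}$, then $L_\infty$ is the only subspace that contains $R_L+\cO_\infty$ and is stable under $ct+\tau$. Since $\cO_\infty$ lies in the image of the exponential, this gives $H_{L^{(c)}}=0$.
\end{proof}

In particular there is a real quadratic field of genus $g$ with trivial Carlitz class module as soon as $q-1>g(g+1)/2$, in any characteristic. For fixed odd $q$ we do not know whether there are infinitely many such fields.

\end{document}
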